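\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prp}{\sc Proposition}[section]
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{cor}{\sc Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{\sc Remark}[section]
\newtheorem{ex}{\sc Example}[section]
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathcal P}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\dist{{\rm dist}}
\def\x{\mathfrak{x}}
\def\e{\mathfrak{e}}
\def\p{\mathfrak{p}}
\def\bfe{\mathbf{e}}

\begin{document}

\begin{center}{\huge A uniform count of the poles of\\[1mm] fourth Painlev\'e transcendents}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small\begin{center}{\bf Abstract}\end{center}
\begin{quote}
We estimate the number of poles of a solution to {\sc Painlev\'e}'s fourth equation on a disc from above and below, with absolute constants, for all parameters, all solutions and all radii $r\ge1$. This turns {\sc Steinmetz}'s theorem on sub-normal solutions into a statement about a single disc: for bounded parameters, a solution with $o(r^4)$ poles on $|z|\le r$ lies within $e^{-(1/2-o(1))r^2}$ of a {\sc Weber-Hermite} or rational solution. The constant $1/2$ is sharp, and the exact order of the second term is determined.
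\end{quote}}

\tableofcontents

\section{\bf Introduction}

Every solution to {\sc Painlev\'e}'s fourth equation
$$2ww''=w'^2+3w^4+8zw^3+4(z^2-\alpha)w^2+2\beta\leqno{\rm(IV)}$$
is meromorphic on the plane (see \cite{GLS}), and its growth is measured by the number $n(r,w)$ of its poles on $|z|\le r$. The solutions with the fewest poles are the {\it classical} ones. By this we mean the rational solutions, including $w\equiv0$ if $\beta=0$, and the {\sc Weber-Hermite} solutions. The latter arise by {\sc B\"acklund} transformations from the {\sc Riccati} equations $w'=const\pm(2zw+w^2)$, and satisfy $n(r,w)=O(r^2)$.

The classical solutions have been singled out by two methods. Working with isomonodromic deformations, {\sc Kapaev}~\cite{Ka} stated that they are the only solutions without elliptic asymptotics in any sector. The elliptic asymptotics he had announced were proved by {\sc Shimomura}~\cite{Sh2}, under non-vanishing conditions on the monodromy data. On the side of value distribution, $n(r,w)=O(r^4)$ is due to {\sc Shimomura}~\cite{Sh1} and {\sc Steinmetz}~\cite{St1}, and the alternative between the orders $2$ and $4$ was studied by {\sc Sriponpaew}~\cite{Sr}. Our starting point is the main theorem of {\sc Steinmetz} (\cite{St}, Theorems 8.1 and 8.2; also {\sc Cla\ss en}~\cite{Cl}): {\it a transcendental solution that is sub-normal, that is, satisfies $n(r_k,w)=O(r_k^2)$ for some sequence $r_k\to\infty$, is a {\sc Weber-Hermite} solution.}

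These results concern one fixed solution as $r\to\infty$, and give no information about any particular disc. Our aim is a law that holds on every disc. Put
$$M=1+|\alpha|+|\beta|^{1/2}.$$
In section~\ref{HAM} we attach to $w$ a number $d\ge0$, which is read off on the unit disc and measures the deviation of $w$ from the classical solutions. With
\begin{equation}\label{Phi}
h=\max\Big\{r^2-\log^+\frac1d,\ 0\Big\},\qquad \Phi(r,h)=\frac{r\,h^{3/2}}{\log(2r^2/h)},\qquad\Phi(r,0)=0,
\end{equation}
Theorem~\ref{MAIN} asserts that
\begin{equation}\label{LAW}
n(r,w)+Mr^2\ \asymp\ (M+d^{2/3})\,r^2+\Phi(r,h)\qquad(r\ge1),
\end{equation}
with {\it absolute} constants. For fixed $w$ and $r\to\infty$ this contains the sub-normal theorem. It also says where and how a nearly classical solution passes from quadratic to quartic growth; Theorem~\ref{ONSET} gives the sharp constants for the onset of this transition. Read backwards, (\ref{LAW}) is a stability theorem (Theorem~\ref{STAB}): if the parameters are bounded and $w$ has at most $N$ poles on {\it one} disc $|z|\le r$, with $r^2\le N\le cr^4$, then its distance from the classical solutions is at most
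$$\exp\Big(-\frac{r^2}2+C\Big(\frac Nr\log\frac{r^4}N\Big)^{2/3}\Big).$$
Apart from the value of $C$ this is best possible.

The proofs use the re-scaling method of \cite{St1,St}, applied here to sequences of different solutions to different equations. They use neither monodromy data nor the results on growth quoted above. Equations (I) and (II), which are also treated in \cite{St}, will not be considered.

Unless stated otherwise, $C$, $c$ and the constants implied in $O$, $\lesssim$, $\asymp$ are from now on absolute; we do not compute them. Limits are taken along arbitrary sequences of equations, solutions and points, so that every $o(1)$ is uniform.

\section{\bf Reduced Hamiltonians}\label{HAM}

\subsection{\it The symmetric form}
The formulae in this subsection and the next are due to {\sc Jimbo-Miwa}~\cite{JM}, {\sc Okamoto}~\cite{Ok}, {\sc Adler}~\cite{Ad} and {\sc Noumi-Yamada}~\cite{NY}, and may be checked by direct computation. Let $w\not\equiv0$ solve (IV). Choose $a_0,a_1,a_2$ with sum $1$ such that $\alpha=a_2-a_1$ and $\beta=-2a_0^2$, and put
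$$x=\sqrt2\,z,\qquad t=x^2/2=z^2,\qquad f_0(x)=-w(z)/\sqrt2.$$
Then $f_0$ belongs to a unique {\it triple} of meromorphic functions satisfying
$$f_j'=f_j(f_{j+1}-f_{j+2})+a_j,\qquad f_0+f_1+f_2=x\qquad(j\bmod 3).$$
Every triple has three {\it Hamiltonians}
$$H_j=f_0f_1f_2-a_{j+1}f_{j+2}+a_{j+2}f_{j+1}+\tfrac13(a_{j+1}-a_{j+2})x,$$
which are related by
\begin{equation}\label{DIFF}
H_1-H_2=\tfrac13x-f_0,\qquad H_1'+H_2'=f_0(x-f_0)+\tfrac13(a_2-a_1).
\end{equation}
Here and below the indices may be permuted cyclically. For $H=H_2$ set
$$\xi=H',\quad e_1=\tfrac13(a_0-a_1),\quad e_2=e_1-a_0,\quad e_3=e_1+a_1,\quad P(\xi)=\prod(\xi-e_i).$$
We write $\bfe=(e_1,e_2,e_3)$ and $|\bfe|=\max|e_i|$, and note that $\sum e_i=0$ and $\xi-e_1=f_0f_1$. The functions
\begin{equation}\label{XY}
g_0=\xi-e_2=f_0f_1+a_0,\quad g_1=\xi-e_3=f_0f_1-a_1,\quad X=f_1g_0,\quad Y=f_0g_1
\end{equation}
satisfy
\begin{equation}\label{XYZ}
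\begin{gathered}
X-Y=\xi',\qquad X+Y=x\xi-H,\qquad XY=P(\xi),\\
X'=xX-P'(\xi),\qquad Y'=P'(\xi)-xY,\qquad P'(\xi)=g_0g_1+f_0X+f_1Y.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{SIGMA}
\xi'^2=(x\xi-H)^2-4P(\xi),\qquad \xi''=x(x\xi-H)-6\xi^2+\sum e_i^2 .
\end{equation}
Conversely, every local solution to (\ref{SIGMA}) with non-constant $\xi$ is a Hamiltonian, since (\ref{XY}) provides initial values for a triple.

At a pole $p$, (\ref{SIGMA}) gives
$$H(x)=(x-p)^{-1}+b(p)+\cdots.$$
Let $\P$ be the set of poles of $H$, and $n_H(r)$ the number of poles with $|t|\le r^2$. By (\ref{DIFF}), $H_1$ and $H_2$ have no pole in common, and
\begin{equation}\label{SUM}
n(r,w)=n_{H_1}(r)+n_{H_2}(r).
\end{equation}

\subsection{\it B\"acklund transformations}
If $a_j\ne0$, the {\it reflection}
$$s_j:\quad a_j\mapsto-a_j,\quad a_{j\pm1}\mapsto a_{j\pm1}+a_j,\quad f_j\mapsto f_j,\quad f_{j\pm1}\mapsto f_{j\pm1}\pm a_j/f_j$$
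maps triples to triples and leaves $H_{j\pm1}$ unchanged. Apply $s_j$ as long as some $\Re a_j$ is negative. This is the usual reduction of a point to an equilateral triangle by reflections in its sides. It ends after $O(M)$ steps, and all parameters met on the way are $O(M)$. We fix these two bounds once and for all, with room to spare, and call a chain of reflections {\it admissible} if it obeys them.

A Hamiltonian will be called {\it reduced} if
\begin{equation}\label{RED}
|\Re(e_i-e_j)|\le\tfrac34\quad\text{for all }i,j.
\end{equation}
At the end of the above process, the $H_j$ for which $\Re a_j$ is largest satisfies (\ref{RED}), even with $\frac23$ in place of $\frac34$. By a {\it reduced Hamiltonian of $w$} we mean any reduced Hamiltonian of a triple at the end of an admissible chain. All results hold for every choice.

\subsection{\it The deviation}
Let $\|F\|$ be the area integral of $|F|$ over $|x|<1$, which is finite if $F$ has only simple poles. The {\it deviation} of a Hamiltonian $H$ is
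$$d=\min\big\{d_1,\ d_2^{\sqrt3}\big\},\qquad d_1=\min_{\xi_0\in\C}\|H-\xi_0x\|,\qquad d_2=\|H-x^3/27\|.$$
The deviation of $w$ is that of a reduced Hamiltonian of $w$.

\begin{lem}\label{DZERO}
If $d=0$, then $w$ is classical.
\end{lem}

\begin{proof}
If $H=x^3/27$, the triple is rational by (\ref{XY}) and (\ref{XYZ}). If $H=\xi_0x$, then $f_1g_0=f_0g_1\equiv0$. So either $f_0\equiv0$, or $f_1\equiv0$, or else $g_0\equiv0$, $a_0\neq0$, and $s_0$ turns $f_1$ into $0$. If one member of a triple vanishes identically, the other two solve the {\sc Riccati} equations mentioned in the introduction.
\end{proof}

\section{\bf Uniform Re-scaling}

When a Hamiltonian $H$ is considered by itself, $M$ denotes any number $\ge\max\{1,|\bfe|\}$. Along an admissible chain, a fixed multiple of the former $M$ will do.

\subsection{\it Limit functions}
For $x_0\in\C$ and $\lambda\ne0$ put
$$x=x_0+s/\lambda,\quad\epsilon=\lambda^{-2},\quad \x=x/\lambda,\quad v=\xi/\lambda^2,\quad E=H/\lambda^3,\quad\e_i=e_i/\lambda^2.$$
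With a dot for $d/ds$, (\ref{SIGMA}) becomes
\begin{equation}\label{RESC}
\begin{gathered}
\dot\x=\epsilon,\qquad\dot E=\epsilon v,\qquad\dot v^2=Q,\qquad\ddot v=\tfrac12Q_v,\\
Q=(\x v-E)^2-4\prod(v-\e_i).
\end{gathered}
\end{equation}
For $\epsilon=0$, $\x$ and $E$ are constants. Then $v$ is either constant, and a multiple zero of $Q$, or a possibly degenerate {\sc Weierstrass} function $\x^2/12-\wp(s-s_0)$. For $\e=0$, multiple zeros occur only for $(v,E)=(0,0)$ and $(v,E)=(\x^2/9,\x^3/27)$. These correspond to the two exceptional cluster values in \cite{St}. We treat them simultaneously, using the notation
$$\begin{array}{llll}
\text{first kind:}&E_*=0,&\mu=\pm1,&m=3,\\
\text{second kind:}&E_*=1/27,&\mu=\pm i/\sqrt3,&m=1.
\end{array}$$
In both cases $m=3|\mu|^2$. For $\x=1$, $E=E_*$, $\e=0$ we have $Q=\mu^2(v-3E_*)^2-4(v-3E_*)^3$, and the non-constant solutions are the translates of
\begin{equation}\label{TRIG}
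v=3E_*+\frac d{ds}\Big(\frac\mu2\coth\frac{\mu s}2\Big).
\end{equation}

For a pole $p$ we take $x_0=p$ and write
$$G(s)=\frac{H(p+s/\lambda)-b(p)}\lambda,\qquad\p=\big(p/\lambda,\ b(p)/\lambda^3,\ \e,\ \epsilon\big).$$

\begin{lem}\label{LOCAL}
$G$ depends only on $\p$. For bounded $\p$, the function $G-1/s$ is holomorphic and uniformly bounded on a fixed disc about $0$.

Let $\p_0$ be a point with $\epsilon=0$, and $G_0=\zeta(s)+\x^2s/12$ the corresponding {\sc Weierstrass} function. On any fixed disc with no pole of $G_0$ on its boundary, and for $\p$ near $\p_0$, the poles of $G$ correspond one-to-one to those of $G_0$. Their positions, their constant terms, and $G$ minus its principal parts depend holomorphically on $\p$.
\end{lem}

\begin{proof}
Put $v=-u^{-2}$ with $u=s+O(s^3)$, and $G=1/u+g$. Then $E=b(p)/\lambda^3+\epsilon(1/u+g)$, and (\ref{RESC}) gives
$$\dot u=\sqrt{1+u^2R},\qquad\dot g=(\dot u-1)/u^2,\qquad u(0)=g(0)=0,$$
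where $R$ is a polynomial in $u,g,s,\p$. This is a regular initial value problem, which proves the first part. Continuation along paths that avoid the poles of $G_0$ shows that $G$ is holomorphic in $(s,\p)$ away from these poles. Since all residues equal $1$, a small circle about a pole of $G_0$ encloses exactly one pole of $G$. The rest follows from {\sc Cauchy}'s formula.
\end{proof}

The second half of this proof also applies to solutions to (\ref{RESC}) whose initial values at a regular point converge. The first half shows that for $\lambda\ge\lambda(p):=\max\{|p|,|b(p)|^{1/3},M^{1/2}\}$,
\begin{equation}\label{SEP}
H(x)=(x-p)^{-1}+b(p)+O(\lambda)\qquad(|x-p|\le c/\lambda).
\end{equation}
In particular, this disc contains no other pole.

\subsection{\it The basic estimates}
The next two lemmas are uniform versions of the estimates in section 2.1 of \cite{St} and of the argument for Theorem 7.1 there.

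\begin{lem}\label{KEY}
For every Hamiltonian,
$$|\xi|^{1/2}+|\xi'|^{1/3}+|H|^{1/3}\lesssim|x|+M^{1/2}+1/\dist(x,\P).$$
If $|x|^2/M\to\infty$ and $|x|\,\dist(x,\P)\to\infty$, then $(\xi/x^2,H/x^3)$ accumulates only at the two points $(3E_*,E_*)$.
\end{lem}

\begin{proof}
If the inequality fails along some sequence, re-scale about the points in question with $\lambda$ equal to the left hand side. A subsequence tends to a solution to (\ref{RESC}) with $\epsilon=\x=0$, $\e=0$, and with non-zero initial vector $(v,\dot v,E)$. This solution has no poles, hence is constant, and $v=E=0$, a contradiction. For the second assertion re-scale with $\lambda=x$; again every limit is constant.
\end{proof}

\begin{lem}\label{LATTICE}
For $0<\delta\le1$ there exists $C_\delta$ with the following property. Let $p$ be a pole such that $\lambda=\lambda(p)$ satisfies
$$\lambda^2\ge C_\delta M,\qquad|b(p)|\ge\delta\lambda^3,\qquad|b(p)-p^3/27|\ge\delta\lambda^3.$$
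Then for every $x$ with $|x-p|\le\lambda/C_\delta$ there is a pole $q$ with
$$|q-x|\le C_\delta/\lambda\quad\text{and}\quad|b(q)-b(p)|\le C_\delta\lambda^2|x-p|.$$
\end{lem}

\begin{proof}
Consider poles $q$ for which $(q/\lambda,b(q)/\lambda^3)$ is within $\delta/10$ of $(p/\lambda,b(p)/\lambda^3)$. These data lie in a compact set, depending only on $\delta$, on which the limit lattices are non-degenerate, with covering radius at most $k=k(\delta)$. If $|x-q|\ge(k+2)/\lambda$, Lemma~\ref{LOCAL} gives a pole $\tilde q$ within $(k+1)/\lambda$ of the point of $[q,x]$ at distance $(k+2)/\lambda$ from $q$, with $b(\tilde q)-b(q)=O_\delta(\lambda)$. Thus $|\tilde q-x|\le|q-x|-1/\lambda$. Starting at $p$, we need at most $\lambda|x-p|$ such steps. During these the data remain in the prescribed range if $C_\delta$ is large.
\end{proof}

\subsection{\it The size of a Hamiltonian}
Put $\Lambda=(M^{3/2}+\|H\|)^{1/3}$.

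\begin{lem}\label{SIZE}
We have $\Lambda^2\asymp M+d^{2/3}$, and $\lambda(p)\lesssim|p|+\Lambda$ for every pole. For $r\ge1$,
\begin{equation}\label{CRUDE}
n_H(r)\lesssim r^2(r+\Lambda)^2,\qquad\text{and}\qquad n_H(r)\gtrsim r^2\Lambda^2\ \text{ if }\ \Lambda^2\ge C(r^2+M).
\end{equation}
\end{lem}

\begin{proof}
Call a pole {\it high} if $\lambda=\lambda(p)\ge C_1(|p|+M^{1/2})$, where $C_1$ is large; then $|b(p)|=\lambda^3$. By Lemma~\ref{LATTICE} with $\delta=\frac12$, the unit disc is covered by $O(\lambda^2)$ discs of radius $C/\lambda$ about poles $q$ with $|b(q)-b(p)|\le C\lambda^3/C_1$. On each of them $|H-b(q)|$ has mean value $O(\lambda)$ by Lemma~\ref{LOCAL}. Hence $\|H-b(p)\|\le\lambda^3$. Since $x$ and $x^3$ have mean value zero, each of $\|H\|$, $d_1$, $d_2$ is at least $\lambda^3$, and so is $d$. This proves $\lambda(p)\lesssim|p|+\Lambda$ for all poles, and the upper bound in (\ref{CRUDE}) follows from (\ref{SEP}).

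Let $\lambda_1$ be the largest of the numbers $M^{1/2}$ and $\lambda(p)$, $|p|\le2$. By (\ref{SEP}) and Lemma~\ref{KEY}, $|H|\lesssim\lambda_1^3+1/\dist(x,\P)$ on the unit disc, hence $\Lambda\lesssim\lambda_1$. If $\Lambda^2\ge CM$, there is therefore a high pole with $|p|\le2$ and $\lambda(p)\asymp\Lambda$. It yields $d\gtrsim\Lambda^3$ and, by Lemma~\ref{LATTICE}, the lower bound in (\ref{CRUDE}). Finally, $d\le\|H\|$ in any case.
\end{proof}

\begin{prp}\label{TRANSFER}
All Hamiltonians along an admissible chain have comparable $\Lambda$. If $H$ is a reduced Hamiltonian of $w$, then
$$n(r,w)=2n_H(r)+O\big(Mr(r+\Lambda)\big)\qquad(r\ge1).$$
\end{prp}

\begin{proof}
Let $H$ and $\tilde H$ belong to one triple, and put $\lambda=r+\Lambda+\tilde\Lambda$. By (\ref{DIFF}) and Lemma~\ref{KEY},
$$|H-\tilde H|\lesssim|x|+M^{1/2}+|\xi|^{1/2}+|\tilde\xi|^{1/2}\lesssim\lambda+1/\dist(x,\P\cup\tilde\P)\qquad(|x|\le4r).$$
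The poles of either function are $c/\lambda$-separated there. So $|H-\tilde H|$ has mean value $O(\lambda)$ on every disc of radius $1/\lambda$ with centre in $|x|\le2r$. For $r=1$ this gives $|\Lambda^3-\tilde\Lambda^3|\lesssim\Lambda+\tilde\Lambda$, that is, $\Lambda^2-\tilde\Lambda^2=O(1)$.

Moreover, the annulus $0\le|x|-\sqrt2\,r\le1/\lambda$ contains $O(r\lambda)$ poles, and a circle on which $\int|H-\tilde H|\,|dx|\lesssim r\lambda$. The Residue Theorem gives $n_H(r)-n_{\tilde H}(r)=O(r\lambda)$. Consecutive triples of the chain share a Hamiltonian. It remains to add $O(M)$ such relations and to use $\Lambda^2\ge M$ and (\ref{SUM}).
\end{proof}

\section{\bf Pole-free Annuli and Discs}

According to the kind we write $H=\xi_0x+K$ or $H=x^3/27+K$; in the second case we put $\xi_0=0$. The second equation (\ref{SIGMA}) becomes
\begin{equation}\label{KEQ}
K'''=\mu^2x^2K'-xK-(12\xi_0+6K')K'-\gamma,
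\end{equation}
with $\gamma=6\xi_0^2-\sum e_i^2$ and $\gamma=\frac29-\sum e_i^2$, respectively.

\subsection{\it Annuli}

\begin{prp}\label{ANNULUS}
Let $H$ be reduced and $R^2\ge CM$. If $H$ has no poles on $R/2\le|x|\le2R$, then it has none on $|x|\le2R$.
\end{prp}

\begin{proof}
Otherwise there is a sequence with $M/R^2\to0$ and $n\ge1$ poles on $|x|<R/2$. By Lemma~\ref{KEY} we may assume that $(\xi/x^2,H/x^3)\to(3E_*,E_*)$ uniformly on $\frac23R\le|x|\le\frac32R$. By (\ref{XYZ}), $F_i=X/(\xi-e_i)$ satisfies
$$F_i'=-F_i^2+xF_i-2\xi-e_i .$$
So its poles are simple with residue $1$, $2$ or $-1$, and
\begin{equation}\label{INTEGER}
\frac1{2\pi i}\int_{|x|=R}F_i\,dx\in\Z.
\end{equation}

{\bf First kind.} Put $U=x\xi-H$, so that $U'=x\xi'$. On $|x|=R$, {\sc Cauchy}'s estimates give $\xi''=o(1)$ and $\xi'''=o(1/R)$. Differentiating (\ref{SIGMA}) we obtain
$$xU'+U=\xi'''+12\xi\xi'=o(1/R)+o(|xU'|).$$
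Hence $|xU'|\le2|U|+o(1/R)$ and $(xU)'=o(|U|+1/R)$. The mean value of $xU$ on the circle is $-2n$, and therefore $xU\sim-2n$. It follows that on the circle
$$\xi'=O(n/R^3),\qquad X\sim-n/x,\qquad P(\xi)\sim n^2/x^2,\qquad P'(\xi)\sim-n.$$
Since $P'/P=\sum1/(\xi-e_i)$, and $\xi$ varies by $O(n/R^2)$, we have $\xi-e_1=O(n/R^2)$ on the whole circle after renumbering the roots. Now $P'(\xi)-P'(e_1)=3(\xi-e_1)(\xi+e_1)=o(n)$, so that
$$(e_1-e_2)(e_1-e_3)\sim-n.$$
Both factors are non-zero and $o(R^2)$. Thus $\xi-e_1=o(e_1-e_2)$ and $F_2\sim(e_1-e_3)/x$. By (\ref{INTEGER}), $(e_1-e_3)(1+o(1))$ is a non-zero integer, which contradicts (\ref{RED}).

{\bf Second kind.} We may take $M=\max\{1,|\bfe|\}$. Let $Q^0=(v-E)^2-4v^3$. On $\frac34R\le|x|\le\frac43R$ we have $\xi'=O(R)$ and $\xi''=O(1)$. So by (\ref{SIGMA}), $Q^0$ and $Q^0_v$ are $O(M^2/R^4)$ at $(v,E)=(\xi/x^2,H/x^3)$. The map $(Q^0,Q^0_v)$ is locally invertible at $(\frac19,\frac1{27})$, where $Q^0_v=0$, $Q^0_E=-\frac4{27}$ and $Q^0_{vv}=-\frac23$. Hence $K=O(M^2/R)$. On $|x|=R$ this gives $K^{(j)}=O(M^2/R^{j+1})$ for $j\le3$, and
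$$F_i=\frac x3+\frac{1+3e_i}x+O(M^2/R^3).$$
By (\ref{INTEGER}), $3e_i\in\Z+o(M)$, while $|\Re e_i|\le\frac12$ by (\ref{RED}). Thus $M$ is bounded, and we may assume that the numbers $3e_i$ tend to elements of $\{0,\pm1\}$ with sum zero. Then $\lim\gamma\ge0$. But the mean value of (\ref{KEQ}) over the circle reads $\frac23n+\gamma=o(1)$, which contradicts $n\ge1$.
\end{proof}

\subsection{\it The first pole}
Put
$$T=\min_{p\in\P}|p|^2/2\quad(T=\infty\text{ if }\P=\emptyset),\qquad L=\log^+(1/d).$$

\begin{prp}\label{FIRST}
For $\rho\ge CM$ we have $|\min\{T,\rho\}-\min\{L,\rho\}|\lesssim M\log(\rho/M)$.
\end{prp}

\begin{proof}
It suffices to show that if one of the numbers $T$, $L$ is at least $\rho\ge CM$, then the other is at least $\rho-O(M\log(\rho/M))$. Note that $\log\rho\lesssim M\log(\rho/M)$.

{\bf a.} Let $L\ge\rho$. Then $\|K\|\le\varepsilon=e^{-|\mu|\rho}$ for one of the two kinds. By the Residue Theorem there is no pole on $|x|\le\frac12$, and so $K^{(j)}(0)=O(\varepsilon)$ for $j\le3$. Evaluating (\ref{SIGMA}) and (\ref{KEQ}) at $0$ gives $\xi_0=O(M)$ and $\gamma=O(M\varepsilon)$. On any ray put $R=|x|$ and
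$$\omega=(|\mu|^2R^2+CM)^{1/2},\qquad V=\max\{\omega|K|,\,|K'|,\,|K''|/\omega,\,|\gamma|\}.$$
As long as $V\le1$, (\ref{KEQ}) implies $|K'''|\le\omega^2V$, hence
\begin{equation}\label{GRONWALL}
dV/dR\le(\omega+\omega'/\omega)V.
\end{equation}
For $R^2\le2\rho$ we have $\int_0^R(\omega+\omega'/\omega)\le|\mu|R^2/2+O(M\log(\rho/M))$. So $V$ stays below $1$, and there is no pole, up to $R^2/2=\rho-O(M\log(\rho/M))$.

{\bf b.} Let $T\ge\rho$. By Lemma~\ref{KEY}, $\xi(0)=O(M)$, and for a large constant $C_1$ and one of the two kinds,
$$|\xi/x^2-3E_*|\le1/100\qquad\text{on}\quad C_1M\le|x|^2\le2\rho-C_1.$$
For the first kind take $\xi_0=\xi(0)$. Write $K=\sum k_nx^n$ and
$$U=\mu^2xK'-K=\sum(\mu^2n-1)k_nx^n,\qquad I(\tau)=\|U\|_R^2\quad(R=e^\tau),$$
where $\|\cdot\|_R$ is the quadratic mean on $|x|=R$. All derivatives of $I$ are non-negative. We have $|\mu^2n-1|\ge\max\{1,\,n/3,\,|\mu|^2|n-1|\}$, except for $n=1$ and the first kind, where $k_1=0$. {\sc Parseval}'s formula therefore gives
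$$\|K\|_R\le\|U\|_R,\qquad R\|K'\|_R\le3\|U\|_R,\qquad16|\mu|^4R^6\|K'''\|_R^2\le I^{(4)},$$
and also $\|xU-\gamma\|_R\ge R\|U\|_R$. With $B=36|\xi_0|+18\max_{|x|=R}|K'|$, equation (\ref{KEQ}) now yields $R\|K'''\|_R\ge(R^2-B)\|U\|_R$. Consequently $I^{(4)}\ge\varphi^4I$ whenever $0<\varphi\le2|\mu|(R^2-B)$. If, in addition, $\varphi$ increases with $\tau$, then
\begin{equation}\label{GROWTH}
J=I'''+\varphi I''+\varphi^2I'+\varphi^3I\qquad\text{satisfies}\qquad J'\ge\varphi J.
\end{equation}
By Lemma~\ref{KEY} and {\sc Cauchy}'s estimates, $J\le\rho^C$ for $R^2\le2\rho-C_1$.

We use (\ref{GROWTH}) twice. First, $B\le R^2/2$ on the above annulus, so $\varphi=|\mu|R^2$ is allowed, and $I\le\rho^C\exp(-\frac12|\mu|(2\rho-R^2))$ there. Hence $|K'|\le1$ on $|x|^2\le2\rho-C\log\rho$. On this disc $B\le C_2M$, so we may take $\varphi=2|\mu|(R^2-C_2M)$ for $2C_2M\le R^2\le2\rho-C\log\rho$. The integral of $\varphi\,d\tau$ over this range is $2|\mu|\rho-O(M\log(\rho/M))$. Therefore
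$$\|K\|\le\exp\big(-|\mu|\rho+O(M\log(\rho/M))\big),$$
and $d\le\|K\|^{1/|\mu|}$ completes the proof.
\end{proof}

\section{\bf Strings and Fields of Poles}

Fix one of the two kinds. This section deals with poles for which
$$\sigma(p)=|b(p)/p^3-E_*|+(1+|\bfe|)/|p|^2$$
is small. We use $t$ as a coordinate near $p$, and re-scale with $x_0=\lambda=p$. Thus $\x=1+\epsilon s$ and $t-t(p)=s+\epsilon s^2/2$, and $v$ tends to (\ref{TRIG}) as $\sigma(p)\to0$.

\subsection{\it Strings}
The following is a quantitative form of the strings in section 4.3 of \cite{St}.

\begin{lem}\label{STRING}
If $\sigma(p)$ is small, then $p=p_0$ belongs to a unique string of poles $p_j$, $|j|\le|p|^2/100$, with $\sigma(p_j)\asymp\sigma(p)$ and
$$t(p_{j+1})-t(p_j)=2\pi i/\mu+O(\sigma(p)).$$
\end{lem}

\begin{proof}
Write $\sigma=\sigma(p)$. By Lemma~\ref{LOCAL} and (\ref{TRIG}) there are unique poles $p_{\pm1}$ at $s_\pm=\pm2\pi i/\mu+O(\sigma)$, and $b(p_{\pm1})=b(p)+p(3E_*s_\pm+O(\sigma))$. So $b(p)-E_*p^3$ changes by $O(|p|\sigma)$, and $\sigma(p_{\pm1})=\sigma(1+O(|p|^{-2}))$. The assertion follows by iteration.
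\end{proof}

\subsection{\it The critical values}
At $(v,\x,E,\e)=(3E_*,1,E_*,0)$ we have $Q_v=0$ and $Q_{vv}=2\mu^2$. For either choice of $\mu$ we may thus write
$$Q=D(\x,E,\e)+q^2$$
near this point, with holomorphic functions $D$ and $q$, where $q=0$ and $q_v=\mu$ at the point itself.

\begin{lem}\label{CRIT}
$D$ is the product of a non-vanishing function and $m$ factors $E-E_i(\x,\e)$, with holomorphic $E_i$. For $E=E_i$, the double zero of $Q$ is $v_i=\partial E_i/\partial\x$. For the first kind, $E_i=O(|\e|)$, and $E_i-E_j=(\e_i-\e_j)(1+O(|\e|))$ at $\x=1$.
\end{lem}

\begin{proof}
By homogeneity it suffices to find $E_i$ for $\x=1$; then $E_i(\x,\e)=\x^3E_i(1,\e/\x^2)$. For the second kind $D_E=-\frac4{27}\ne0$. For the first kind $D(1,E,0)=-4E^3+\cdots$. Given $\{i,j,k\}=\{1,2,3\}$, solve
$$u_0+u_1+u_2=1,\qquad u_0(u_2-u_1)=\e_i-\e_j,\qquad u_1(u_2-u_0)=\e_i-\e_k$$
for small $u_0,u_1$, and put $v_i=\e_i+u_0u_1$ and $E_i=v_i-2u_0u_1u_2$. Then $v_i-\e_j=u_0u_2$ and $v_i-\e_k=u_1u_2$, hence $Q=Q_v=0$ at $(v_i,E_i)$. Moreover $E_i=\e_i+O(|\e|^2)$, and $E_i=E_j$ if $\e_i=\e_j$. This proves the last assertion, and the factorisation follows from the {\sc Weierstrass} Preparation Theorem.

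Finally, differentiating $Q=0$ along $(v_i,E_i)$ gives $(\x v_i-E_i)(v_i-\partial E_i/\partial\x)=0$, and the first factor does not vanish identically.
\end{proof}

To the pole $p$ we attach the numbers
$$\nu_i(p)=b(p)/p-p^2E_i(1,\bfe/p^2)\qquad(1\le i\le m).$$
They satisfy
\begin{equation}\label{NU}
\sigma(p)\asymp(1+|\bfe|+|\nu_i|)/|p|^2,\qquad\nu_i-\nu_j=(e_j-e_i)(1+O(\sigma(p))).
\end{equation}
For the first kind this implies $|\bfe|\lesssim\max|\nu_i|$.

\subsection{\it From one string to the next}

\begin{lem}\label{PASSAGE}
Fix $c_1>0$. Suppose that $|\nu_i(p)+\mu/2|\ge c_1$ for all $i$, and put
$$\ell=\sum_{i=1}^m\log\frac{|p|^2}{|\nu_i(p)+\mu/2|}.$$
Then, as $\sigma(p)\to0$, there is a pole $\tilde p$ with
\begin{gather*}
\mu(t(\tilde p)-t(p))=(1+o(1))\ell,\qquad|\Im\mu(t(\tilde p)-t(p))|\le4,\\
\nu_i(\tilde p)=\nu_i(p)\big(1+O(\ell/|p|^2)\big)+\mu+o(1),
\end{gather*}
and there is no pole on the rectangle
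$$1\le\Re\mu(t-t(p))\le(1-o(1))\ell,\qquad|\Im\mu(t-t(p))|\le7.$$
\end{lem}

\begin{proof}
Write $\sigma=\sigma(p)$ and $\nu_i=\nu_i(p)$. By (\ref{NU}),
\begin{equation}\label{ELL}
m\log(1/\sigma)-O(1)\le\ell\le m\log|p|^2+O(1),
\end{equation}
so that $\ell\to\infty$ and $\epsilon\ell^2\to0$. Consider
$$W_i=(E-E_i(\x,\e))/\epsilon,\qquad A=\dot v+q,\qquad B=\dot v-q.$$
At any pole $\tilde p$, the constant term of $W_i$ is $(\tilde p/p)\nu_i(\tilde p)$. By (\ref{RESC}) and Lemma~\ref{CRIT},
$$\dot W_i=v-v_i,\qquad AB=D,\qquad\dot A=q_vA+\epsilon\phi,\qquad\dot B=-q_vB-\epsilon\phi,$$
where $\phi=q_\x+vq_E$.

Fix a large number $S$; the constants below do not depend on it. We follow the solution along $\mu s=u+iy$, with $|y|\le8$ fixed and $u$ increasing. Up to $u=S$ it is described by (\ref{TRIG}). In particular, there is no pole for $\frac12\le u\le S$, and at $u=S$
$$A=o(1),\qquad|B|=2|\mu|^3e^{-S}(1+O(e^{-S})),\qquad W_i=\nu_i+\mu/2+O(e^{-S}).$$
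We continue as long as
\begin{equation}\label{BOOT}
u\le2\ell,\qquad|A|+|B|\le3e^{-S},\qquad|W_i-\nu_i-\mu/2|\le\tfrac12|\nu_i+\mu/2|.
\end{equation}
Under these conditions $\x=1+o(1)$, $E-E_i=O(\sigma)$, $|D|\asymp e^{-\ell}$, and $q_v=\mu+O(|q|)+o(1)$. Moreover,
$$\epsilon\phi=o(|A|+|B|).$$
To see this, note that $|A|+|B|\ge2\max\{|q|,|D|^{1/2}\}$. For the second kind, $\phi=O(1)$ and $|D|\gtrsim|\epsilon|$. For the first kind, $q$ vanishes identically in $\x$ when $v=E=0$ and $\e=0$; hence $\phi=O(|q|+\sigma)$. Also $|D|\gtrsim|\epsilon|^2\sigma$, because the largest of the numbers $|\nu_i+\mu/2|$ is $\gtrsim\sigma|p|^2$.

As long as $|B|\ge e^{-\ell/2}$ we have $|A|\lesssim e^{-\ell/2}\le|B|$, and so
$$\frac d{du}\log|B|=-1+O(|B|)+o(1).$$
When $|B|$ has decreased to $e^{-\ell/2}$, we have $|A|\asymp e^{-\ell/2}$. From then on $|A|$ increases, $|B|\lesssim e^{-\ell/2}\lesssim|A|$, and
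$$\frac d{du}\log|A|=1+O(|A|)+o(1).$$
Thus $|A|$ reaches the value $e^{-S}$ at some $u_1=(1+o(1))\ell$, and up to that point $\int(|A|+|B|)\,du=O(e^{-S})$. Since $v=v_i$ when $q=0$ and $E=E_i$, we have $\dot W_i=O(|q|+|\epsilon W_i|)$, hence
$$W_i=(\nu_i+\mu/2)(1+O(\epsilon\ell))+O(e^{-S}).$$
These estimates show that no condition in (\ref{BOOT}) can fail before $u=u_1$. So the rectangle is free of poles.

Now take $y=0$. Along a subsequence, the values $(v,\dot v)$ at $u=u_1$ tend to a point of the limit curve with $B=0$ and $|A|=e^{-S}$. The solution through this point is a translate of (\ref{TRIG}). It has a pole at $\mu s=u_1+S+O(1)$ with $|\Im\mu s|\le\pi$, which is the limit of poles $\tilde p$. By (\ref{TRIG}), the constant term of $W_i$ at $\tilde p$ exceeds the value at $u_1$ by $\mu/2+O(e^{-S})+o(1)$. Since $\tilde p/p=1+O(\epsilon\ell)$ and $S$ is arbitrary, the lemma follows.
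\end{proof}

\begin{rem}
For a fixed truncated solution, the first array of poles was located by {\sc Costin} and {\sc Costin}~\cite{CC}. {\sc Poincar\'e} maps with slowly varying energy were used for equation (I) by {\sc Costin}, {\sc Costin} and {\sc Huang}~\cite{CCH}; the idea goes back to {\sc Boutroux}~\cite{Bo}. See also \cite{DJ,JR} for the flow in {\sc Okamoto}'s space. Lemma~\ref{PASSAGE} requires information at one pole only, and is uniform in the parameters.
\end{rem}

\subsection{\it Fields}
Lemma~\ref{PASSAGE} can be iterated until some $\nu_i+\mu/2$ comes close to zero. For a reduced Hamiltonian this cannot happen in both directions. Let $c_0\le\frac13$ be a small absolute constant. We call $\mu$ {\it free up to $N$} at $p$ if
$$|\nu_i(p)+k\mu|\ge c_0(|\nu_i(p)|+k)\qquad\text{for all $i$ and }\tfrac12\le k\le N,$$
and {\it free} if this holds for all $N$.

\begin{lem}\label{FREE}
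Both $\mu$ and $-\mu$ are free up to $\frac12\min|\nu_i(p)|$. If $H$ is reduced and $\sigma(p)$ is small, then at least one of them is free.
\end{lem}

\begin{proof}
The first assertion is clear. If neither direction is free, then $\nu_i=-k\mu(1+O(c_0))$ and $\nu_j=l\mu(1+O(c_0))$ for some $i,j$ and some $k,l\ge\frac12$. So $i\ne j$, the pole is of the first kind, and (\ref{NU}) gives $e_i-e_j=\pm(k+l)(1+O(c_0+\sigma(p)))$. This contradicts (\ref{RED}).
\end{proof}

\begin{prp}\label{FIELD}
Let $\mu$ be free up to the positive integer $N$ at $p$. Put $t=t(p)$, and suppose that $\theta=\sigma(p)+N/|t|$ is small. Then there are mutually distinct poles with coordinates $t_{k,j}$ $(0\le k\le N$, $|j|\le|t|/200)$ such that
$$\mu(t_{k,j}-t)=u_k+2\pi ij+O(k+\theta|j|).$$
Here $u_0=0$ and, as $\theta\to0$,
$$\tfrac12k\log(1/\theta)\le u_k\le(m+o(1))\,k\log(|t|/k).$$
\end{prp}

\begin{proof}
We construct poles $p^0=p,p^1,\dots,p^N$ by Lemma~\ref{PASSAGE}. Write $\nu_i=\nu_i(p)$, and assume that for $l\le k<N$
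$$|t(p^l)-t|\le\tfrac12|t|\qquad\text{and}\qquad|\nu_i(p^l)-\nu_i-l\mu|\le\tfrac12c_0(|\nu_i|+l).$$
Then $\sigma(p^l)\lesssim\theta$ and $|\nu_i(p^l)+\mu/2|\ge\frac12c_0(l+\frac12)$. So the lemma applies at $p^l$, with
$$m\log(1/\theta)-C\le\ell_l\le m\log\frac{C|t|}{l+1}.$$
It follows that $\sum_{l\le k}\ell_l\le(m+o(1))(k+1)\log(|t|/(k+1))=o(|t|)$. The errors in the recursion for $\nu_i$ add up to
$$o(k+1)+O\Big((|\nu_i|+k)\sum_{l\le k}\ell_l/|t|\Big)=o(|\nu_i|+k+1).$$
Thus the assumption also holds for $k+1$. Put $u_k=\Re\mu(t(p^k)-t)$, and let $t_{k,j}$ be the coordinates of the string through $p^k$.

If two of these strings met, then by uniqueness some $p^l$ would lie on the string through $p^k$, $l\ne k$. This is impossible, since $\mu(t(p^l)-t(p^k))$ is non-zero with argument near $0$ or $\pi$, while along a string the argument is near $\pm\pi/2$.
\end{proof}

\section{\bf The Number of Poles}

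In this section $H$ is reduced, and
$$\kappa=\frac{4\sqrt2}{9\pi}.$$

\subsection{\it Near the pole-free disc}

\begin{prp}\label{CAPS}
Let $T<\infty$, and let $h\ge M^{2/3}T^{1/3}$ be any number. Put $\Psi=T^{1/2}h^{3/2}/\log(T/h)$. Then, as $h/T\to0$,
$$(\kappa/2-o(1))\Psi\le n_H(\sqrt{T+h})\le(2\kappa+o(1))\Psi.$$
More precisely, the poles in question accumulate in at most four directions, namely those in which $\mu x^2$ is real. Each direction carries at most $(\kappa/2+o(1))\Psi$ poles, with equality if it carries a pole with $|t|=T$.
\end{prp}

\begin{proof}
Note that $M=o(h)$ and $\log(T/h)=o(h)$. Let $p$ be any pole with coordinate $t$, $|t|\le T+h$.

{\bf a.} {\it All these poles are of one kind, and $\sigma(p)\to0$.} If $b(p)/p^3$ stayed away from $0$ and $\frac1{27}$, Lemma~\ref{LATTICE} would produce a pole inside the pole-free disc. This applies to all poles with $|t|\le T+2h$, which therefore have $\lambda(p)\asymp T^{1/2}$. By (\ref{SEP}), a point at distance $cT^{-1/2}$ from $p$ can be joined to the circle $|t|=T-h$ by a path of length $O(hT^{-1/2})$ that keeps the distance $cT^{-1/2}$ from all poles. By Lemma~\ref{KEY}, $\xi=O(T)$ on the path, and $H/x^3$ tends to the same value $E_*$ on the whole circle. Hence $b(p)/p^3\to E_*$.

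{\bf b.} {\it The position of $p$.} Choose the sign of $\mu$ such that $\Re\mu t\ge0$. The string through $p$ does not enter the pole-free disc, which forces $\arg\mu t\to0$. Taking $j$ nearest to $-\Im(\mu t)/2\pi=o(T)$ in Lemma~\ref{STRING} we obtain
\begin{equation}\label{POS}
|\mu|T\le|\mu t(p_j)|\le\Re\mu t+\pi+o(T\sigma(p)).
\end{equation}
The direction $-\mu$ is not free up to $N=\lceil h\rceil$. For otherwise Proposition~\ref{FIELD} would give a pole with
$$|\mu t_{N,0}|\le|\mu t|-(1-o(1))u_N+O(N)<|\mu|T.$$
By Lemma~\ref{FREE}, $\mu$ is free and $\min|\nu_i(p)|\le2N$. So (\ref{NU}) and (\ref{POS}) yield
\begin{equation}\label{CAP}
\sigma(p)\lesssim h/T\qquad\text{and}\qquad\Re\mu t\ge|\mu|(T-o(h)).
\end{equation}

{\bf c.} {\it The upper bound.} By (\ref{CAP}), the coordinates of the poles in one of the four directions lie in a circular segment of height $(1+o(1))h$ and area $(\frac43\sqrt2+o(1))T^{1/2}h^{3/2}$. Fix $\eta>0$, and attach to each of these poles the rectangle of points $t'$ with
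$$0<\Re\mu(t'-t)<(1-\eta)m\log(T/h),\qquad|\Im\mu(t'-t)|<(1-\eta)\pi.$$
Since $\mu$ is free, these rectangles are mutually disjoint by (\ref{TRIG}), Lemma~\ref{PASSAGE} and (\ref{ELL}). They have diameter $o(h)$ and, because $m=3|\mu|^2$, area $6\pi(1-\eta)^2\log(T/h)$. Comparing areas gives at most $(\kappa/2+o(1))\Psi$ poles.

{\bf d.} {\it The lower bound.} Let $|t|=T$. Then $\Im\mu t=o(\sqrt{Th})$ by (\ref{CAP}). Apply Proposition~\ref{FIELD} with
$$N=\Big\lfloor\frac{|\mu|h}{m\log(T/h)}\Big\rfloor.$$
We have $\theta\lesssim h/T$. From $k\log(T/k)\le k\log(T/N)+N$ it follows that $u_k\le|\mu|h(k/N+o(1))$. Hence, for $|j|\le\sqrt{Th}$,
$$|t_{k,j}|\le T+\frac kNh+\frac{2\pi^2j^2}{|\mu|^2T}+o(h).$$
The number of pairs $(k,j)$ for which this is at most $T+h$ is
$$(1+o(1))\,\frac23N\,\frac{|\mu|}\pi\sqrt{2Th}=(\kappa/2+o(1))\Psi.\qedhere$$
\end{proof}

\subsection{\it Far from the pole-free disc}

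\begin{prp}\label{FAR}
For every $\delta>0$ there are $C_\delta,c_\delta>0$ such that $r^2\ge C_\delta M$ and $T\le(1-\delta)r^2$ imply $n_H(r)\ge c_\delta r^4$.
\end{prp}

\begin{proof}
If $T\ge r^2/64$, apply Proposition~\ref{CAPS} with $h$ a small multiple of $T$. Otherwise Proposition~\ref{ANNULUS} provides a pole $p$ with $r^2/64\le|t|\le r^2/4$. Let $\sigma_0$ be a small absolute constant. If $\sigma(p)\le\sigma_0$ for one of the kinds, apply Proposition~\ref{FIELD} in a free direction with $N=\lfloor\sigma_0|t|\rfloor$. This gives $\gtrsim r^4$ poles with $|t_{k,j}|\le2|t|$. If not, then $b(p)/p^3$ has distance at least $\sigma_0/2$ from $0$ and $\frac1{27}$, and Lemma~\ref{LATTICE} gives $\gtrsim r^2\lambda(p)^2\gtrsim r^4$ poles on $|x-p|\le cr$.
\end{proof}

\subsection{\it The main theorems}
Let $w\not\equiv0$ be any solution to (IV), with arbitrary complex parameters and with deviation $d$. For $r\ge1$ let $h$ and $\Phi$ be given by (\ref{Phi}).

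\begin{thm}\label{MAIN}
With absolute constants,
$$n(r,w)+Mr^2\asymp(M+d^{2/3})\,r^2+\Phi(r,h).$$
\end{thm}

\begin{thm}\label{ONSET}
For every $\eta>0$ there are $\delta>0$ and $C_\eta$, depending only on $\eta$, such that $h\le\delta r^2$ implies
$$(\kappa-\eta)\Phi(r,h)-C_\eta Mr^2\le n(r,w)\le(4\kappa+\eta)\Phi(r,h)+C_\eta Mr^2.$$
Neither $\kappa$ nor $4\kappa$ can be improved.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{ONSET}]
Put $\rho=r^2$. Here $d<1$, so $\Lambda^2\asymp M$. If $\rho/M$ is bounded, all terms are $O(M\rho)$ by (\ref{CRUDE}) and Proposition~\ref{TRANSFER}. We may thus let $\rho/M\to\infty$ and $h/\rho\to0$. Then $n(r,w)=2n_H(r)+O(M\rho)$.

Put $h_1=\max\{\rho-T,0\}$ and $h_0=M^{2/3}\rho^{1/3}$. By Proposition~\ref{FIRST}, $h-h_1=o(h_0)$. If $h_1\ge h_0$, then $h\sim h_1$, and Proposition~\ref{CAPS} with $h_1$ gives the inequalities. If $h_1<h_0$, then $\Phi(r,h)\lesssim rh_0^{3/2}=M\rho$. In that case either $T>\rho$ and $n_H(r)=0$, or Proposition~\ref{CAPS} with $h_0$ gives $n_H(r)\lesssim M\rho$. Sharpness is shown by the examples below.
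\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Fix the number $\delta$ that belongs to $\eta=\kappa/2$. It remains to consider $h>\delta r^2$. Then $\Phi\asymp r^4$, and by Lemma~\ref{SIZE} the right hand side is comparable to $r^2(r^2+\Lambda^2)$. The upper bound follows from (\ref{SUM}), (\ref{CRUDE}) and Proposition~\ref{TRANSFER}. So does the lower bound if $\Lambda^2\ge C(r^2+M)$.

Let $\Lambda^2\lesssim r^2+M$. If $r^2/M$ is bounded, there is nothing to prove. If it is large, then $T\le(1-\delta/2)r^2$ by Proposition~\ref{FIRST}, and Propositions~\ref{TRANSFER} and \ref{FAR} give $n(r,w)+CMr^2\ge2n_H(r)\gtrsim r^4$.
\end{proof}

\begin{cor}\label{DICH}
The deviation vanishes if and only if $w$ is classical. Every other solution satisfies $n(r,w)\asymp r^4$, with absolute constants, for all $r$ with
$$r^2\ge C\big(M+d^{2/3}+\log^+(1/d)\big).$$
\end{cor}

\begin{proof}
The estimate holds whenever $d>0$, by Theorem~\ref{MAIN}. Since classical solutions have at most quadratic growth, they have $d=0$. The converse is Lemma~\ref{DZERO}.
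\end{proof}

\begin{rem}
The corollary contains Theorems 8.1 and 8.2 of \cite{St}. Its qualitative part agrees with the picture in \cite{Ka,Sr,St}. What is added here is the radius from which on it holds, and the independence of the constants from the solution and the parameters.
\end{rem}

\subsection{\it Extremal solutions}
In both examples $\varepsilon\to0$, the roots $e_i$ tend to $0,\pm\frac13$, and $H$ is a reduced Hamiltonian that tends to $x^3/27$. So $0<d\to0$ and $T\to\infty$. We take $r^2=T+T^{1/2}$, so that $h\sim T^{1/2}$ and $r^2=o(\Phi)$.

\begin{ex}
Let the roots be $0,\pm(\frac13+\varepsilon)$, and let $H(0)=H'(0)=H''(0)=0$. The function $iH(ix)$ satisfies the second equation (\ref{SIGMA}) with the same initial values, hence equals $H$. So all four directions in Proposition~\ref{CAPS} carry a pole with $|t|=T$, and $n(r,w)\sim4\kappa\Phi$.
\end{ex}

\begin{ex}
For $\mu=i/\sqrt3$ the function
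$$K_1(x)=e^{\mu x^2/2}\int_{-\infty}^{\sqrt\mu\,x}e^{-s^2/2}\,ds$$
satisfies $K_1'=\mu xK_1+\sqrt\mu$, hence $K_1'''=\mu^2x^2K_1'-xK_1+2\mu^{3/2}$. It is bounded on the sector $|\arg(\sqrt\mu\,x)|\ge\pi/4$. Let $K$ solve (\ref{KEQ}) for the second kind, with $\gamma=-2\varepsilon\mu^{3/2}$ and the initial values of $\varepsilon K_1$ at $0$. The first equation (\ref{SIGMA}) is a first integral of the second, and determines $e_1e_2e_3$. Then $d_2\asymp\varepsilon$, and $|\mu|T\sim\log(1/\varepsilon)$.

On rays in the above sector, the argument for (\ref{GRONWALL}) applies to $K-\varepsilon K_1$, with vanishing initial values and an additional term $O(\varepsilon^2(1+R))$. It gives $V\le\varepsilon^2(2+R)^Ce^{|\mu|R^2/2}$ as long as $V\le1$. So the sector contains no pole with $|t|\le\frac32T$. Only one direction in Proposition~\ref{CAPS} remains, and $n(r,w)\sim\kappa\Phi$.
\end{ex}

\section{\bf Stability of the Sub-normal Theorem}

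Let $\chi$ denote the chordal metric, and put
$$\Delta(w)=\inf\Big(|\alpha-\alpha^*|+|\beta-\beta^*|+\max_{|z|\le1}\chi(w(z),w^*(z))\Big),$$
where $w^*$ runs through the classical solutions to all equations (IV), with parameters $\alpha^*,\beta^*$. We abbreviate
$$\Theta=\Big(\frac Nr\log\frac{r^4}N\Big)^{2/3},$$
and note that $\Theta=o(r^2)$ if $N=o(r^4)$.

\begin{thm}\label{STAB}
Suppose that $n(r,w)\le N$ holds for a single radius $r$, where $Mr^2\le N\le cr^4$.
\begin{itemize}
\item[{\bf 1.}] For arbitrary parameters, $d\le\exp(-r^2+C\Theta)$.
\item[{\bf 2.}] If $M\le M_0$, then $\Delta(w)\le C(M_0)\exp(-\frac12r^2+C\Theta)$.
\end{itemize}
Conversely, whenever $Cr^2\le N\le cr^4$, there is a solution with $M\le3$, $n(r,w)\le N$, and $\Delta(w)\ge\exp(-\frac12r^2+c\Theta)$.
\end{thm}

\begin{proof}
{\bf 1.} We have $\Phi(r,\Theta)\asymp N$, and $h^{-3/2}\Phi(r,h)$ increases with $h$. By Theorem~\ref{MAIN}, $\Phi(r,h)\lesssim N$. Hence $h\le C\Theta\le r^2/2$ if $c$ is small, which is the assertion.

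{\bf 2.} Suppose that the quotient of $\Delta(w)$ and the exponential tends to infinity along some sequence. Then $r\to\infty$, and we may assume that the parameters $a_j$ converge. Reduce the limit parameters as in section~\ref{HAM}, and use this one chain for all members of the sequence. By {\bf 1.}\ we have $d\to0$, and it suffices to show that $\Delta(w)=O(d^{1/2})$ along a subsequence. The constants in this part may depend on the sequence.

Let $(f_j)$ now denote the triple at the end of the chain, numbered such that $H=H_2$. By Lemma~\ref{SIZE} and Proposition~\ref{TRANSFER}, its Hamiltonians have a bounded number of poles on $|x|\le1$. By Lemma~\ref{KEY} and (\ref{DIFF}) we may therefore assume that the values $f_j(x_0)$ converge, for some $x_0$ with $0<|x_0|<\frac14$. By (\ref{XY}), the numbers $f_0,f_1,g_0,g_1$ at $x_0$ are coordinates on the space of all triples together with their parameters. We call them the {\it data}.

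If $d=d_1$, then $K$ and its derivatives are $O(d)$ at $x_0$. By (\ref{XYZ}), so are $X$, $Y$ and $P'(\xi)$, and thus
$$f_1g_0,\quad f_0g_1,\quad g_0g_1\quad\text{are all }O(d).$$
Hence one of the pairs $(g_0,g_1)$, $(f_0,g_0)$, $(f_1,g_1)$ is $O(d^{1/2})$. Replacing this pair by zero gives data with $X=Y=P'(\xi)=0$, which belong to a Hamiltonian of the form $\xi_0x$.

If $d=d_2^{\sqrt3}$, then by (\ref{SIGMA}) the roots $e_i$ are within $O(d_2)$ of $0,\pm\frac13$. By (\ref{XY}), the data are within $O(d_2)$ of those of a triple with Hamiltonian $x^3/27$, and $d_2\le d^{1/2}$. In both cases we have found classical data at distance $O(d^{1/2})$.

It remains to see that $w$, in the chordal metric on $|z|\le1$, is a {\sc Lipschitz} function of the data near their limit. Going back along the chain we only divide by functions $f_j$ whose parameter $a_j$ has a non-zero limit. Their limits do not vanish identically. So, outside a discrete set, $w$ is holomorphic in $z$ and the data. On a small disc about a point of this set, $w$ has as many poles as its limit, that is, none or one, since these are counted by the residues of two Hamiltonians. By {\sc Cauchy}'s formula, $w=\psi$ or $w=\pm(z-p)^{-1}+\psi$ there, with $p$ and the holomorphic function $\psi$ depending holomorphically on the data. This proves {\bf 2.}

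To prove the converse, take the data $f_0=f_1=g_0=g_1=\varepsilon$ at $x_0=1$, and put $w(z)=-\sqrt2f_2(\sqrt2z)$. For small $\varepsilon$ this solution is close to $-2z$ on $|z|\le1$, it has $\beta=-2$ and $\alpha=O(\varepsilon)$, and $H_2$ is a reduced Hamiltonian of $w$. By (\ref{XYZ}), the vector $(X,Y,P'(\xi))$ satisfies a homogeneous linear system with bounded coefficients on $|x|\le1$, and is $O(\varepsilon^2)$ at $x_0$. Hence $d\lesssim\varepsilon^2$.

A classical solution at distance $c\varepsilon$ from $w$ would have data within $O(c\varepsilon)$ of the above, with reduced $H_2$ and small roots $e_i$. By Corollary~\ref{DICH} this Hamiltonian would be linear, so that $g_0g_1=0$. This is impossible for small $c$. Thus $\Delta(w)\gtrsim\varepsilon$.

Finally choose $\varepsilon^2=\exp(-r^2+c_1\Theta)$ with a small constant $c_1$. Then $h\le c_1\Theta+O(1)$, and Theorem~\ref{MAIN} gives $n(r,w)\lesssim r^2+c_1^{3/2}N$. Hence $n(r,w)\le N$, and the lower bound for $\Delta(w)$ follows since $\Theta$ is large.
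\end{proof}

\end{document}
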